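# Order-invariant MSO versus counting MSO: an infinite gap and its exact boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganzow and Rubin proved that order-invariant monadic second-order logic is stronger than counting MSO (CMSO). We show that the separation survives when CMSO is given edge-set quantifiers and all order-invariant MSO properties of any fixed alternation depth as Lindström quantifiers. The separating sentences need only one set quantifier. This is optimal, because every order-invariant first-order property is definable in MSO with edge-set quantifiers. We also determine where the separation occurs: on a subgraph-closed class of graphs, it holds if and only if the class excludes no topological minor. With edge-set quantifiers, we classify all hereditary classes.

## 1. Introduction

Structures are finite, nonempty and relational. Graphs are simple, and classes are closed under isomorphism. A class is *hereditary* if it is closed under induced subgraphs.

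A sentence with an extra symbol $<$ is *order-invariant* if, on each structure, its truth value is the same for all linear orders. For sentences about graphs we require this on each graph. We write oiFO and oiMSO for the order-invariant fragments of FO and MSO. CMSO extends MSO by the atoms $|X|\equiv0\pmod n$.

The *incidence structure* $I(G)$ of a graph has universe $V\cup E$, a predicate for $E$, and the incidence relation. Subscript 1 means that a logic is evaluated in $G$, and subscript 2 that it is evaluated in $I(G)$. For a general structure $A$, the structure $I(A)$ has an additional element for each tuple of each relation, labelled by that relation and linked to its $i$-th entry by a binary relation $\mathrm{inc}_i$. Again $\mathrm{MSO}_2$ means MSO on $I(A)$; this is guarded second-order logic.

### Previous results

It is elementary that $\mathrm{CMSO}\subseteq\mathrm{oiMSO}$. Ganzow and Rubin [GR] proved that the inclusion is strict, as conjectured by Courcelle [C96]. Their example says that the number of rows of a grid, given by two equivalence relations, divides the number of columns. We know of no stronger separation in the literature.

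The two logics coincide on forests [C96]. Elberfeld, Frickenschmidt and Grohe [EFG] extended this to bounded treewidth (see also [BP]) and to graphs excluding some $K_{3,\ell}$ as a minor. Siebertz's recent definable decompositions for bounded cliquewidth [Si] concern a family of classes incomparable with those in our collapse theorem.

The inclusion $\mathrm{oiFO}\subseteq\mathrm{MSO}$ is known for bounded degree and bounded treewidth [BS]. It is also known for classes with definable ordered tree decompositions of bounded adhesion, which include the $K_{3,\ell}$-minor-free graphs [EFG]. See [GG] for a recent summary.

### New results

Write formulas using Boolean connectives and blocks $\exists v_1\cdots\exists v_b$ of element and set variables. The *block depth* of a formula is the nesting depth of its blocks, which may have any length.

Let $\mathcal L_r$ be $\mathrm{CMSO}_2$ extended by the following rule, which may be nested without restriction. Take an oiMSO sentence $\Phi$ of block depth at most $r$, over any finite signature $\sigma$. Take $c\ge1$ and $\mathcal L_r$-formulas $\delta_i(x)$ and $\rho_{R,\bar\imath}(\bar x)$, possibly with further free element and set variables. An assignment to those variables defines a $\sigma$-structure:

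- its universe is $\{(a,i):1\le i\le c,\ \delta_i(a)\}$;
- $R$ holds of $((a_1,i_1),\dots,(a_n,i_n))$ when $\rho_{R,\bar\imath}(\bar a)$ holds.

The new formula $\Phi[\delta,\rho]$ says that this structure is nonempty and satisfies $\Phi$.

An order on the input orders the pairs $(a,i)$ lexicographically, so $\mathcal L_r\subseteq\mathrm{oiMSO}_2$. Using the identity interpretation for the converse, we get
$$\mathrm{CMSO}_1\subseteq\mathrm{CMSO}_2\subseteq\mathcal L_1\subseteq\mathcal L_2\subseteq\cdots,\qquad \bigcup_r\mathcal L_r=\mathrm{oiMSO}_2 .$$
The Ganzow–Rubin property is available as a quantifier at a fixed level of this chain.

**Theorem 1 (the gap is infinite).** For every $r\ge1$ there is an order-invariant graph sentence $\exists X\,\theta$, with $X$ a vertex-set variable and $\theta$ first-order, that is equivalent to no $\mathcal L_r$-sentence. This holds even on 2-degenerate bipartite graphs.

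In particular, over finite structures, no extension of CMSO by finitely many (non-vectorised) Lindström quantifiers equals oiMSO. Such quantifiers would all be oiMSO-definable with some common block depth $r$.

A component $D$ of $G-S$ is *full* if its neighbourhood $N(D)$ is all of $S$. Call $S$ a *$t$-hub* if $|S|\ge t$ and $G-S$ has at least $t$ full components.

**Theorem 2 (the exact boundary).** Let $\mathcal C$ be a hereditary class of graphs.

1. $\mathrm{oiMSO}_2=\mathrm{CMSO}_2$ on $\mathcal C$ if and only if, for some $t$, no graph in $\mathcal C$ has a $t$-hub. One fixed sentence separates the logics on all other hereditary classes.
2. If $\mathcal C$ excludes some $K_{s,s}$ as a subgraph, the same condition characterises $\mathrm{oiMSO}_1=\mathrm{CMSO}_1$ on $\mathcal C$.
3. Suppose $\mathcal C$ is closed under subgraphs. If it excludes a topological minor, all four logics coincide on $\mathcal C$. Otherwise, for every $r$, some $\mathrm{oiMSO}_1$-sentence is equivalent on $\mathcal C$ to no $\mathcal L_r$-sentence.

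In particular, the logics coincide on every proper minor-closed class.

**Theorem 3 (one set quantifier is necessary).** On all finite structures, $\mathrm{oiFO}\subseteq\mathrm{MSO}_2$. Hence $\mathrm{oiFO}\subseteq\mathrm{MSO}_1$ on every graph class of bounded degeneracy.

**Sources of ideas.** The grids and the splitting of column counts come from [GR]. Nested counters go back to Stockmeyer [St], and on grids to [MST]. Blumensath and Courcelle [BC] use depth-first search trees to define orders. Guessing and verifying types along a decomposition is used in [C96, EFG]. Sorting siblings by type is used for bounded treedepth in [EEH]; our proof of Theorem 3 replaces induction on depth by induction on quantifier rank.

## 2. Tools

We use four published results.

- **(F1)** For each $d$, there is an MSO transduction that has an output on every $d$-degenerate graph $G$, and whose outputs on $G$ are all isomorphic to $I(G)$ [C03; CE, §9.4].
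- **(F2)** Graphs excluding a fixed topological minor have bounded degeneracy [Ma].
- **(F3)** For all $H$ and $s$, every graph of sufficiently large average degree with no $K_{s,s}$ subgraph contains an induced subdivision of $H$ [KO].
- **(F4)** For every $n>6$ there is a prime modulo which 2 has multiplicative order $n$ [Ba].

By (F1), subscripts 1 and 2 give the same expressive power on $d$-degenerate graphs, for each of MSO, CMSO and oiMSO. For oiMSO, translate $\varphi$ into "$G$ is $d$-degenerate and some output, ordered lexicographically, satisfies $\varphi$". This is an $\mathrm{MSO}_1$-sentence that is invariant on all graphs.

We also need a standard composition lemma. In an ordered structure, call two elements *adjacent* if they occur in a common tuple of a relation other than $<$. A *piece over $P$* is a nonempty interval $B$ such that $P$ precedes $B$ and contains every element outside $B$ that is adjacent to $B$.

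For any set $B$ preceded by $P$ and any tuple $\bar b$ in $B$, the *$q$-type* $\mathrm{tp}_q(B,\bar b/P)$ is the set of formulas of quantifier rank at most $q$ true of $\bar b$. Here quantifiers range over $B$, and the elements of $P$ are constants, named in increasing order. We use both FO types and MSO types.

**Lemma 4.**

1. Replacing a piece over $P$ by one of the same $q$-type preserves all rank-$q$ formulas with element parameters outside the piece. This also holds if quantifiers are restricted to a set containing the piece.
2. Take $n$ consecutive pieces over $P$ of the same $q$-type, and delete all but $n'$ of them. The $q$-type of their union is unchanged in each of these cases:
   - for FO, if $n'\ge2^q$;
   - for MSO, if $|P|<t$, $n'\ge\omega$ and $\omega\mid n-n'$, where $\omega$ depends only on $q$, $t$ and the signature.

*Proof.* (1) In the Ehrenfeucht–Fraïssé game, Duplicator copies moves outside the piece and follows her winning strategy inside it. Order comparisons across the boundary are preserved because the piece is an interval. All other tuples that cross the boundary have their outside entries in $P$.

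(2) For FO, Duplicator matches pieces by her winning strategy on linear orders of lengths $n,n'\ge2^q$ (see [Li]). Inside matched pieces she follows a winning strategy for those pieces.

For MSO, part (1) makes the $q$-types over $P$ a semigroup under concatenation. Its size is bounded by some $s$ depending only on $q$, $t$ and the signature. With $\omega=s!$, every element $u$ satisfies $u^{j+\omega}=u^j$ for $j\ge\omega$. ∎

## 3. Sentences whose periods have large prime factors

A *$(k,\ell)$-grid* is a set of cells with two equivalence relations, having $k$ classes (*rows*) and $\ell$ classes (*columns*), such that each row meets each column in exactly one cell.

Put $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. For $h\ge0$ and $k\ge h+3$, define
$$m=k-h-1,\qquad M_0=m,\qquad M_{i+1}=M_i2^{M_i},\qquad \pi_h(k)=M_h+1 .$$
Note that $\pi_0(k)=k$.

**Lemma 5.** For every $h$ there is a first-order formula $\theta_h(X)$ such that, under any linear order, a $(k,\ell)$-grid satisfies $\exists X\,\theta_h$ if and only if $k\ge h+3$ and $\ell\equiv1\pmod{\pi_h(k)}$.

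*Proof.* Order the rows and columns by their least cells, and number them from 0. View $X$ as a $0/1$ matrix. Require $k\ge h+3$, and call the last $h+1$ rows *tracks* $0,\dots,h$. We impose first-order conditions that determine $X$ and make congruence of column numbers modulo each $M_i$ first-order definable.

Among the first $m$ rows, each column must have exactly one 1. It lies in row 0 for column 0, and moves cyclically by one row from each column to the next. Two columns are congruent modulo $M_0$ exactly when these entries lie in the same row.

Suppose congruence modulo $M_i$ is definable, where $i<h$. The multiples of $M_i$ cut the columns into segments of length $M_i$, the last possibly shorter. On track $i$, require the first segment to be zero. In every later segment, require a bit to differ from the corresponding bit of the preceding segment exactly when all earlier bits of that preceding segment are 1. Corresponding positions are identified by congruence modulo $M_i$.

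Thus segment number $b$ carries $b\bmod 2^{M_i}$ in binary, least significant bit first, truncated if the segment is short. Two columns are congruent modulo $M_{i+1}$ exactly when they are congruent modulo $M_i$ and their segments have the same untruncated counter value.

This is first-order expressible. If there is only one segment, the second condition is trivial. Otherwise the columns of the first segment name all bit positions. Every bit of the value of segment $b\ge1$ is then computed from the complete segment $b-1$ by the increment rule.

Finally, column $j-M_h$, when it exists, is the last column before $j$ congruent to $j$ modulo $M_h$. On track $h$, require column $j$ to carry 1 exactly when $j=0$, or column $j-M_h-1$ exists and carries 1.

Exactly one matrix satisfies the conditions so far. Now also require a 1 in the last column of track $h$. This holds exactly when $M_h+1$ divides $\ell-1$. ∎

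**Lemma 6.** If $h\ge1$ and $m\ge4$ is a power of 2, then $\pi_h(k)$ has a prime factor greater than $\exp_{h-1}(m)$.

*Proof.* We have $M_h=2^e$ with $e\ge M_{h-1}\ge\exp_{h-1}(m)$. By (F4), 2 has order $2e$ modulo some prime $p$. Then $p\mid2^e+1$ and $2e\mid p-1$. ∎

## 4. The periods available to $\mathcal L_r$

Let $G_0$ be a proper induced subgraph of $G_1$. Let $G_\ell$ consist of $\ell$ copies of $G_1$ glued along $G_0$. We call $(G_\ell)_{\ell\ge1}$ a *pumping family*. The structure $I(G_\ell)$ consists of the *core* $I(G_0)$ and $\ell$ *columns*, each a copy of $B=I(G_1)\setminus I(G_0)$. The *width* of the family is $w=|B|$.

**Lemma 7.** For every sentence $\psi\in\mathcal L_r$ there is a constant $C$ with the following property. For every pumping family of width $w$, the truth value of $\psi$ in $G_\ell$ has an eventual period in $\ell$ whose prime factors are all at most $\exp_{r+1}(Cw)$. If $\psi\in\mathrm{CMSO}_2$, the bound can be replaced by $C$.

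*Proof.* Consider an assignment to a finite set $\mathcal V$ of variables, treating elements as singletons. The *colour* of a column records, for each variable, the subset of $B$ that it occupies in that column. The *profile* of the assignment consists of its restriction to the core and the number $n_\gamma$ of columns of each colour $\gamma$. The profile determines the structure with its assignment up to isomorphism.

For $T\ge2$, call two profiles *$(T,N)$-equivalent* if they agree on the core and, for each $\gamma$, their counts are either equal, or both at least $T$ and congruent modulo $N$. A formula is *$(T,N)$-stable* if equivalent profiles give it the same truth value.

We prove by induction that every formula is $(T,N)$-stable for some $T$ and $N$, over any $\mathcal V$ containing its free variables. The prime factors of $N$ will obey the stated bound, with $C$ depending only on the formula. The case $\mathcal V=\varnothing$ is the lemma.

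*Atoms and connectives.* Ordinary atoms are $(2,1)$-stable. A counting atom with modulus $n$ is $(2,n)$-stable. For Boolean combinations, take the largest threshold and the least common multiple of the periods.

*Existential quantifiers.* Let $\chi$ be $(T,N)$-stable over $\mathcal V\cup\{v\}$, where $v\notin\mathcal V$. Put $s=2^w$. We show that $\exists v\,\chi$ is $(s(T+N),N)$-stable.

Take equivalent profiles with counts $n_\gamma$ and $n'_\gamma$, and a witness $v$ for the first. Copy the witness on the core. It splits each count as $n_\gamma=a_1+\dots+a_s$. If $n'_\gamma=n_\gamma$, use the same split for the second profile.

Otherwise both counts are at least $s(T+N)$, so some $a_j\ge T$. For $i\ne j$, put $a'_i=a_i$ if $a_i<T$, and otherwise choose $a'_i\in[T,T+N)$ congruent to $a_i$ modulo $N$. The remainder $a'_j=n'_\gamma-\sum_{i\ne j}a'_i$ is at least $T$ and congruent to $a_j$.

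The extended profiles are $(T,N)$-equivalent. Counts 0 and 1 are preserved, so a singleton witness remains a singleton. This step introduces no new prime.

*Formulas $\Phi[\delta,\rho]$.* Let the interpretation have $c$ copies. Suppose all its defining formulas are $(T,N)$-stable and have at most $a$ designated element variables.

Fix a profile except for the count $u$ of one colour $\gamma$. Let $u\ge T+a$ range over one residue class modulo $N$. Index the columns of colour $\gamma$ by $[u]=\{1,\dots,u\}$, and let $F$ be the fixed remainder of the structure.

Choosing a tuple of at most $a$ elements leaves at least $T$ columns of colour $\gamma$ untouched. By stability, the truth of a defining formula at this tuple depends only on:

- its entries in $F$;
- the positions in $B$ of its other entries;
- which of those other entries share a column.

In particular, it does not depend on $u$. The interpreted structure therefore has universe $F'\sqcup([u]\times W)$, where $F'$ and $W\subseteq B\times[c]$ are independent of $u$. If $W$ is empty, the whole interpreted structure is independent of $u$. Otherwise, order it by putting $F'$ first, in a fixed order, and then $[u]\times W$ lexicographically. Since $\Phi$ is invariant, we may evaluate it under this order.

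Translate $\Phi$ into a sentence $\Phi'$ about the bare linear order $([u],<)$, as follows.

- A set variable becomes a subset of $F'$, chosen by a finite disjunction, together with $|W|$ set variables over $[u]$.
- An element variable becomes, by a finite disjunction, either a member of $F'$, or a member of $W$ together with an element variable over $[u]$.
- By the preceding paragraph, atoms become quantifier-free formulas.

The sentence $\Phi'$ is independent of $u$. Its length depends on $F'$, but its block depth is at most $r$. If $b$ bounds the block lengths of $\Phi$, then each block of $\Phi'$ has at most $b$ element variables and at most $bcw$ set variables.

Consider the $r$-round game on linear orders in which each move chooses $b$ elements and $bcw$ sets. There are at most $2^{(rb)^2(cw+2)}$ atomic types of final positions. The type of an earlier position is the set of types reachable in one move. So the game has at most
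$$\tau=\exp_{r+1}\big((rb)^2(cw+2)\big)$$
equivalence classes, and the class of $[u]$ determines the truth of $\Phi'$.

Equivalence is preserved by appending a point to both orders. Two of $[1],\dots,[\tau+1]$ are equivalent. Hence, for $u\ge\tau$, the class of $[u]$ depends only on $u\bmod\tau!$.

The number $\tau$ does not depend on the fixed part of the profile, nor on $T$ or $N$. Changing the counts one at a time shows that $\Phi[\delta,\rho]$ is $(\max(T+a,\tau),\,N\cdot\tau!)$-stable. Every new prime is at most $\tau\le\exp_{r+1}(3c(rb)^2w)$. ∎

**Corollary 8.** Let $\psi\in\mathcal L_r$, $\lambda\ge1$ and $h=r+3$. There is $k\ge h+3$ such that no pumping family of width at most $\lambda k$ satisfies, for all large $\ell$,
$$G_\ell\models\psi\iff\ell\equiv1\pmod{\pi_h(k)} .$$

*Proof.* Take $C$ from Lemma 7. Choose a power of two $m\ge4$ such that $2^m>C\lambda k$, where $k=m+h+1$. Every eventual period of the right-hand side is a multiple of $\pi_h(k)$. By Lemma 6, it therefore has a prime factor greater than
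$$\exp_{r+2}(m)=\exp_{r+1}(2^m)>\exp_{r+1}(C\lambda k).$$
This contradicts Lemma 7. ∎

**Proof of Theorem 1.** For $k,\ell\ge2$, obtain $H_{k,\ell}$ from $K_{k,\ell}$ by subdividing every edge once and attaching a pendant vertex to each vertex of the $k$-side. These graphs are bipartite and 2-degenerate.

The pendant vertices are those of degree 1. Their neighbours are the *row vertices*. The other neighbours of row vertices are the *cells*, and the remaining vertices are the *column vertices*. Thus the class of graphs $H_{k,\ell}$ is first-order definable, as is the $(k,\ell)$-grid on the cells.

Put $h=r+3$. Lemma 5 gives a sentence $\exists X\,\theta$ that holds, under any order, exactly in the graphs $H_{k,\ell}$ with $k\ge h+3$ and $\ell\equiv1\pmod{\pi_h(k)}$. For fixed $k$, the graphs $H_{k,\ell}$ belong to a pumping family of width $3k+1$. Apply Corollary 8 with $\lambda=4$. ∎

## 5. Large hubs force a separation

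Call a nonempty set $S\subseteq V(G)$ *admissible* if all components of $G-S$ are full, and their number is at least 3 and greater than $|S|$.

Admissibility is $\mathrm{MSO}_2$-definable. Indeed, when all components are full, there are at most $|S|$ of them exactly when one can choose an edge from each component to $S$ so that the ends in $S$ are distinct.

Given an order, an admissible set $S$ defines a grid. Its rows are the vertices of $S$, and its columns are the components of $G-S$. The cell in row $s$ and column $D$ is the least edge between $s$ and $D$.

Let $\varphi_h$ say that the grid of some admissible set satisfies $\exists X\,\theta_h$. By Lemma 5, $\varphi_h\in\mathrm{oiMSO}_2$.

A *$(k,\ell)$-fan* is a graph $G$ with a set $S$ of $k\ge1$ vertices such that $G-S$ has exactly $\ell$ components, each full and *minimal*. Minimal means that no proper connected subset of the component contains a neighbour of every vertex of $S$.

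**Lemma 9.** In a $(k,\ell)$-fan with $\ell\ge k+2$, the set $S$ is the only admissible set.

*Proof.* Clearly $S$ is admissible. Let $S'$ be admissible. We first find two components of $G-S'$ that avoid $S$.

If $|S'|<\ell$, some component of $G-S$ misses $S'$, and it connects all of $S\setminus S'$. So at most one of the at least three components of $G-S'$ meets $S$. If $|S'|\ge\ell$, then $G-S'$ has more than $k+2$ components, and at most $k$ of them meet $S$.

Let $Y$ and $Z$ be two components avoiding $S$. Then $N(Y)=N(Z)=S'$, and each lies in a component of $G-S$.

Suppose both lie in the same component $D$. Then $D\setminus Y$ is connected, because a path through $Y$ can be rerouted through $Z$. Every vertex of $S$ with a neighbour in $Y$ also has one in $Z$. This contradicts the minimality of $D$.

So $Y$ and $Z$ lie in different components, which forces $S'\subseteq S$. Then $Y$ is a whole component of $G-S$, and $S'=N(Y)=S$. ∎

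A hereditary class need not contain a pumping family of fans. The next lemma avoids this problem by leaving the class.

**Lemma 10.** Let $\chi\in\mathrm{oiMSO}_2$ hold throughout a hereditary class $\mathcal C$.

1. If $\mathcal C$ has $t$-hubs for all $t$, then for every $k$ there is a pumping family of $(k,\ell)$-fans $G_\ell$ that all satisfy $\chi$.
2. If $\mathcal C$ contains a subdivision of every graph, then for every $k\ge2$ there is such a family of width at most $\lambda k$, where $\lambda$ depends only on $\chi$.

*Proof.* Let $q$ be the quantifier rank of $\chi$.

(1) Given a $t$-hub with $t\ge k$, keep a set $S$ of $k$ of its vertices and $t$ full components. Shrink each component to a minimal connected set containing a neighbour of every vertex of $S$. The resulting induced subgraph is a $(k,t)$-fan in $\mathcal C$.

Order its incidence structure with $S$ first, then the edges inside $S$, and then one interval for each component together with its incident edges. These intervals are pieces over $S$.

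For fixed $k$, there are finitely many pairs consisting of an ordered graph on $S$ and an MSO $q$-type over $S$. Some pair therefore occurs with arbitrarily many pieces in a single fan. By deleting components, we obtain for every $\ell$ a $(k,\ell)$-fan in $\mathcal C$ all of whose pieces realise this pair.

Replace every piece by a copy of one fixed such piece. This gives a pumping family of fans, and Lemma 4(1) shows that they satisfy $\chi$.

(2) For each $t$, the class contains a subdivision of $K_{k,t}$ in which every edge is subdivided at least once. This is a $(k,t)$-fan, since $k\ge2$. Apply the argument of (1) to these fans. Each column of the resulting family consists of a centre and $k$ paths from it to $S$.

The inner vertices and the edges of one such path form a piece over its two ends, under a suitable order. We may choose that order freely because $\chi$ is invariant.

Paths of length at least 2, with the two ends first and the rest ordered along the path, have finitely many $q$-types. Fix a representative of each type, and let $\lambda-1$ bound their sizes. Replace the paths by their representatives one at a time, in the same way in every column. This preserves $\chi$ and gives a pumping family of fans of width at most $1+k(\lambda-1)\le\lambda k$. ∎

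**Proposition 11.** Let $\mathcal C$ be hereditary.

1. If $\mathcal C$ has $t$-hubs for all $t$, then $\varphi_0$ is equivalent on $\mathcal C$ to no $\mathrm{CMSO}_2$-sentence.
2. If $\mathcal C$ contains a subdivision of every graph, then for every $r$ some $\mathrm{oiMSO}_1$-sentence is equivalent on $\mathcal C$ to no $\mathcal L_r$-sentence.

*Proof.* (1) Suppose $\psi\in\mathrm{CMSO}_2$ is equivalent to $\varphi_0$ on $\mathcal C$. Choose a prime $k\ge3$ larger than the constant of Lemma 7. Apply Lemma 10(1) to $\chi=(\varphi_0\leftrightarrow\psi)$.

By Lemmas 5 and 9, for large $\ell$ we have $G_\ell\models\psi$ exactly when $\ell\equiv1\pmod k$. Every eventual period is then divisible by $k$, contradicting Lemma 7.

(2) Let $\mathcal C'$ consist of the 2-degenerate members of $\mathcal C$. It is hereditary. It still contains a subdivision of every graph, because subdividing every edge at least once gives a 2-degenerate graph. By (F1), $\varphi_{r+3}$ is equivalent on $\mathcal C'$ to an $\mathrm{oiMSO}_1$-sentence.

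Suppose this sentence is equivalent on $\mathcal C$ to some $\psi\in\mathcal L_r$. Since $\mathcal L_r\subseteq\mathrm{oiMSO}_2$, we can apply Lemma 10(2) to $\mathcal C'$ and $\chi=(\varphi_{r+3}\leftrightarrow\psi)$. By Lemmas 5 and 9, the resulting families contradict Corollary 8. ∎

## 6. Forests and partially specified orders

Both upper bounds use a rooted forest on the incidence structure in which adjacent elements are comparable. Write $x\sqsubseteq y$ if $x$ is an ancestor of $y$ or $x=y$. Put $T_c=\{x:c\sqsubseteq x\}$. Roots count as siblings.

For a graph $G$, take a rooted spanning forest in which the ends of every edge of $G$ are comparable. Depth-first search provides one. Add every edge of $G$ as a leaf below its deeper end. The result is specified by a set of edges and a set of roots.

For a general structure $A$, take a rooted spanning forest of the Gaifman graph of $I(A)$ in which adjacent elements are comparable. It is specified by its roots and, for each $i$, the set of tuples whose link to the $i$-th entry belongs to the forest.

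In both cases, $\mathrm{MSO}_2$ can guess the parameters, check that they are valid, and define $\sqsubseteq$.

A *scheme* $\preceq$ is a total preorder on each set of siblings. Its *classes* are the classes of tied siblings. A *refinement* of $\preceq$ is a linear order on the whole structure, obtained by breaking all ties and listing the forest in preorder.

Under a refinement, $T_c$ is a piece over the strict ancestors of $c$. The subtrees rooted in one class are consecutive.

Define $x<_{\preceq}y$ to mean that $x\sqsubset y$, or that there are siblings $x'\sqsubseteq x$ and $y'\sqsubseteq y$ with $x'\prec y'$. We will repeatedly use the following immediate observation.

> **(∗)** Suppose $K$ is closed under ancestors, either in the whole forest or within some $T_c$, and contains at most one member of each class. Then every refinement agrees on $K$ with the definable relation $<_{\preceq}$.

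Our aim is to prune the structure to such a set $K$ without changing its type.

## 7. Without large hubs, counting suffices

**Proposition 12.** For every $t$ and every $\varphi\in\mathrm{oiMSO}_2$, some $\mathrm{CMSO}_2$-sentence is equivalent to $\varphi$ on all graphs with no $t$-hub.

*Proof.* We may assume $t\ge3$. Let $q$ be the quantifier rank of $\varphi$, and take $\omega$ from Lemma 4(2). Let $\Theta$ be the finite set of MSO $q$-types with fewer than $t$ constants.

Fix a forest as in Section 6. The *boundary* $\partial c$ is the set of strict ancestors of $c$ adjacent to $T_c$. Under any refinement, $T_c$ is a piece over $\partial c$. Call $c$ *light* if $|\partial c|<t$, and *heavy* otherwise.

An edge is light, since its boundary consists of its two ends. If $c$ is a vertex, then $T_c\cap V$ is a full component of $G-\partial c$. As $G$ has no $t$-hub,

> **(†)** fewer than $t$ heavy siblings can have the same boundary.

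**Certificates.** Give each light element a label in $\Theta$, and give all heavy elements one dummy label. A *group* is a maximal set of siblings with the same boundary and label. In addition, give each element a number in $\{1,\dots,2\omega+t\}\cup\{\infty\}$. An element is *kept* if its number is finite, and *discarded* otherwise.

Define a scheme by comparing siblings first by boundary, then by label in a fixed order, and then by number. Boundaries of siblings are subsets of one chain of ancestors, so they can be compared lexicographically by a formula.

Let $K_c$ consist of those $x\in T_c$ for which every $z$ with $c\sqsubset z\sqsubseteq x$ is kept. Let $K$ consist of those $x$ for which every $z\sqsubseteq x$ is kept.

The forest, labels and numbers form a *certificate* if the following hold.

- (a) The kept members of each group have distinct numbers.
- (b) A group with a discarded member is light and has at least $\omega$ kept members. Its number of discarded members is divisible by $\omega$.
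- (c) The label of each light $c$ is $\mathrm{tp}_q(K_c/\partial c)$, computed with the order $<_{\preceq}$.

By (a), observation (∗) applies to $K$ and to each $K_c$. Being a certificate is $\mathrm{CMSO}_2$-definable. For (c), each of the finitely many types is described by one formula, which we relativise to $K_c$.

**A certificate exists.** Work from the leaves upwards. Once all labels and numbers strictly below $c$ are fixed, so are $K_c$ and its order. If $c$ is light, define its label by (c).

Once a set of siblings is labelled, assign its numbers. Keep every member of each heavy group, which is possible by (†). In a light group of size $n<2\omega$, keep all members. In a light group of size $n\ge2\omega$, keep $n'$ members, where $\omega\le n'<2\omega$ and $n'\equiv n\pmod\omega$. Number the kept members of each group distinctly.

**Every certificate gives the correct answer.** Fix a certificate and any refinement $<$ of its scheme. We show, by induction on the height of $T_c$, that the label of every light $c$ is $\mathrm{tp}_q(T_c/\partial c)$.

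Prune $T_c$ to $K_c$ from the top down, treating one surviving group at a time. When a group with discarded members is treated, its subtrees are still intact. They are consecutive pieces over their common boundary. By induction they have the same type, since they have the same label.

By (b) and Lemma 4, deleting the subtrees of the discarded members preserves the type over $\partial c$. Thus
$$\mathrm{tp}_q(T_c/\partial c)=\mathrm{tp}_q(K_c/\partial c),$$
and by (c) this is the label of $c$.

The same pruning, applied to the whole forest, shows that $(I(G),<)$ and $(K,<_{\preceq})$ satisfy the same sentences of rank $q$. Hence $\varphi$ is equivalent to the $\mathrm{CMSO}_2$-sentence "there is a certificate with $(K,<_{\preceq})\models\varphi$". ∎

**Proof of Theorem 2.** Part 1 follows from Propositions 11(1) and 12.

For part 2, if $\mathcal C$ has bounded degeneracy, apply (F1) and part 1. Otherwise, (F3) and heredity show that $\mathcal C$ contains a subdivision of every graph. Subdivisions of $K_{t,t}$ have $t$-hubs, and Proposition 11(2) separates the logics.

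For part 3, suppose first that $\mathcal C$ excludes $K_s$ as a topological minor. Then it has no $s^2$-hub. Otherwise we could choose $s$ vertices of the hub and join each pair through its own full component, obtaining a subdivision of $K_s$. Proposition 12, (F2) and (F1) now show that all four logics coincide.

If $\mathcal C$ excludes no topological minor, then closure under subgraphs puts a subdivision of every graph in $\mathcal C$. Apply Proposition 11(2). ∎

## 8. Order-invariant first-order logic

We now prove Theorem 3. Boundaries may be arbitrarily large, so types can no longer be guessed as labels. Instead we compare types by formulas, and sort the siblings in one round for each quantifier rank.

Work in the incidence structure, with a forest as in Section 6. All types in this section are first-order. Let $P_c$ be the chain of all strict ancestors of $c$.

Call a scheme *$q$-homogeneous* if, under every refinement, any two tied siblings $c,d$ satisfy
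$$\mathrm{tp}_q(T_c/P_c)=\mathrm{tp}_q(T_d/P_d).$$
The scheme in which all siblings are tied is 0-homogeneous.

A *$q$-marking* of a scheme is a map $\nu$ from the elements to $\{-2^q,\dots,2^q\}$ such that, in each class:

- every nonzero value is used at most once;
- if 0 is used, then every nonzero value is used.

Every scheme has a $q$-marking. A marking is coded by a number of sets depending only on $q$. Being a marking is first-order expressible from the scheme.

**Lemma 13.** Given a $q$-homogeneous scheme $\preceq$ and a $q$-marking $\nu$ of it, one can define a $(q+1)$-homogeneous scheme by a first-order formula in the relations of the structure, $\sqsubseteq$, $\preceq$ and $\nu$. The formula depends only on $q$ and the signature.

*Proof.* Let $\preceq'$ compare siblings first by $\preceq$ and then by $\nu$. For $x\in T_c$, put
$$K(c,x)=\{y\in T_c:\text{ every } z \text{ with } c\sqsubset z\sqsubseteq y \text{ has } \nu(z)\ne0 \text{ or } z\sqsubseteq x\}.$$
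This definable set contains $x$, is closed under ancestors within $T_c$, and contains at most one member of each $\preceq'$-class. By (∗), all refinements of $\preceq'$ give it the same definable order.

**Step 1: pruning around a point.** We claim that, under every refinement of $\preceq'$,
$$\mathrm{tp}_q(T_c,x/P_c)=\mathrm{tp}_q(K(c,x),x/P_c).\tag{1}$$

Prune from the top down, treating one surviving $\preceq$-class at a time. The subtrees of the class being treated are still intact. They are consecutive pieces over their common strict ancestors. They have the same $q$-type, since a refinement of $\preceq'$ is also a refinement of $\preceq$.

At most one of these subtrees contains $x$. The others form at most two consecutive runs. Any run containing a member marked 0 also contains all $2^q$ negatively marked members, or all $2^q$ positively marked members.

By Lemma 4, we can delete the subtrees of the members marked 0 from each run without changing the type of $x$ over $P_c$. At the end, exactly $K(c,x)$ remains. This proves (1).

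It follows that
$$\Sigma(c)=\{\mathrm{tp}_q(K(c,x),x/P_c):x\in T_c\}$$
is independent of the refinement of $\preceq'$. Under every such refinement, it determines $\mathrm{tp}_{q+1}(T_c/P_c)$.

**Step 2: comparing types.** Fix a set of siblings with common ancestor chain $P$. We order the types over $P$ of each rank and arity.

Atomic formulas in a fixed tuple of variables, with constants from $P$, have finitely many shapes once the constants are blanked out. Order them first by shape, and then lexicographically by their constants, using $\sqsubseteq$.

A linear order on a finite set orders its subsets: $U$ precedes $V$ if the least element of $U\triangle V$ lies in $U$. Identify a rank-0 type with its set of true atomic formulas. Identify a rank-$(i+1)$ type with the set of rank-$i$ types of its one-point extensions. This recursively orders the types.

We show by induction on $i$ that a first-order formula compares
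$$\mathrm{tp}_i(K(c,x),\bar y/P)\quad\text{with}\quad\mathrm{tp}_i(K(d,x'),\bar y'/P).$$
Here $c,d$ are siblings, $\bar y,\bar y'$ have the same fixed length, and $c,d,x,x',\bar y,\bar y'$ are free variables.

For $i=0$, locate the first atomic formula on which the tuples differ. This uses a finite disjunction over shapes and quantifiers over ancestors. Order atoms are evaluated by $<_{\preceq'}$.

For the induction step, suppose $U=\{f(y):y\in Y\}$ and $V=\{g(z):z\in Z\}$, where $Y$ and $Z$ are definable and values of $f$ and $g$ can be compared by formulas. Then $U$ precedes $V$ exactly when
$$\exists y\in Y\,\Big(f(y)\notin V\ \wedge\ \forall z\in Z\,\big(g(z)<f(y)\rightarrow g(z)\in U\big)\Big).\tag{2}$$
Each membership test needs one more quantifier. Equality means that neither set precedes the other. Applying (2) to one-point extensions completes the induction.

One further application of (2), with $Y=T_c$ and $Z=T_d$, compares $\Sigma(c)$ with $\Sigma(d)$.

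**Step 3: the new scheme.** Compare siblings first by $\preceq'$ and then by $\Sigma$. This scheme is definable by Step 2. Each of its refinements is a refinement of $\preceq'$, so it is $(q+1)$-homogeneous by Step 1. ∎

**Proof of Theorem 3.** Translate the given oiFO sentence into a first-order sentence $\varphi$ about the ordered incidence structure. Let $q$ be its quantifier rank.

The $\mathrm{MSO}_2$-sentence guesses a forest and maps $\nu_0,\dots,\nu_q$. Let $\preceq_0$ tie all siblings. For $i<q$, let $\preceq_{i+1}$ be defined from $\preceq_i$ and $\nu_i$ by Lemma 13. The sentence checks that each $\nu_i$ is an $i$-marking of $\preceq_i$. Valid guesses exist, since the markings can be chosen successively.

For any valid guess, $\preceq_q$ is $q$-homogeneous. Let $\preceq'$ compare siblings by $\preceq_q$ and then by $\nu_q$. Put
$$K=\{x:\nu_q(z)\ne0\text{ for all }z\sqsubseteq x\}.$$

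Fix a refinement $<$ of $\preceq'$, and prune the whole structure to $K$ from the top down. Every surviving class from which we delete retains at least $2^q$ members. By Lemma 4 and (∗), the structure ordered by $<$ satisfies $\varphi$ exactly when $(K,<_{\preceq'})$ does.

The latter condition is definable from the guesses, and our sentence asserts it. Since $\varphi$ is invariant, the two sentences are equivalent. The statement about bounded degeneracy follows from (F1). ∎

## 9. Remaining questions

Two questions about dense graphs without edge-set quantifiers are not settled here. Which hereditary classes containing arbitrarily large bicliques satisfy $\mathrm{oiMSO}_1=\mathrm{CMSO}_1$? Does $\mathrm{oiFO}\subseteq\mathrm{MSO}_1$ hold on all graphs? By Theorem 3, a counterexample to the latter would have to be a property separating $\mathrm{MSO}_2$ from $\mathrm{MSO}_1$.
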